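\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\F{\mathbb F}
\def\dH{d_{\cH}}

\title{The minimum distance of one-point codes on the generalized Giulietti--Korchm\'aros curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the true minimum distance of every full-length one-point code supported at the point at infinity of the Garcia--G\"uneri--Stichtenoth curve over $\F_{q^{2n}}$, for all prime powers $q$ and all odd $n\ge 3$. The case $n=3$ is the Giulietti--Korchm\'aros curve. If the designed distance is positive, the answer can be read off from the Weierstrass semigroup. Otherwise it is the minimum distance of a Hermitian code of length $q^3$ or, for $n=3$, possibly that of a code on a $q\times(q^2-q+1)$ grid. As a consequence we compute the Feng--Rao bound for these curves and show that it is attained.
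\end{abstract}

\noindent{\em Math.~Subj.~Class.:} Primary: 94B27. Secondary: 11G20, 14G50, 14H55.

\section{Introduction}

Let $\cX$ be a nonsingular projective curve over a finite field, and let $P,P_1,\dots,P_N$ be its rational points. For an integer $M\ge0$, the \textit{one-point code} $C_M$ consists of the vectors $(f(P_1),\dots,f(P_N))$ with $f\in L(MP)$. Its minimum distance $d(C_M)$ is at least the \textit{designed distance} $N-M$. Better estimates come from the Weierstrass semigroup $H$ at $P$. Writing $\nu(\lambda)=|\{h\in H\mid \lambda-h\in H\}|$, the \textit{Feng--Rao bound} \cite{FR}, \cite[Theorem 4.13]{HLP} states that
\begin{equation}\label{eq:FR}
d(C_M^\perp)\ge\min\{\nu(\lambda)\mid \lambda\in H,\ \lambda>M\}.
\end{equation}
Whether such a bound is attained depends on the position of the rational points, and the true minimum distance is known for all $M$ on few curves.

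The basic example is the Hermitian curve $\cH:\ X^q+X=Y^{q+1}$ over $\F_{q^2}$. Here $N=q^3$ and the semigroup is $\Gamma=\langle q,q+1\rangle$. After work of Stichtenoth \cite{St88}, the minimum distance $\dH(t)$ of the Hermitian code with parameter $t$ was found for all $t$ by Yang and Kumar \cite{YK}. Their result can be written as
\begin{equation}\label{eq:dH}
\dH(t)=\begin{cases}
\min\{\gamma\in\Gamma\mid \gamma\ge q^3-t,\ q^3-\gamma\in\Gamma\} & \text{if } 0\le t<q^3,\\[1ex]
\max\left\{1,\ q-\left\lfloor\frac{t-q^3+q}{q+1}\right\rfloor\right\} & \text{if } t\ge q^3.
\end{cases}
\end{equation}
Geil \cite{Ge} extended this to the norm--trace curves.

Giulietti and Korchm\'aros \cite{GK} constructed an $\F_{q^6}$-maximal curve, the GK curve, which for $q>2$ is not covered by the Hermitian curve over $\F_{q^6}$. Garcia, G\"uneri and Stichtenoth \cite{GGS} placed it in a family of $\F_{q^{2n}}$-maximal curves $\cX_n$, with $n\ge3$ odd, the GGS curves. Codes on these curves have improved the tables of best known parameters several times \cite{FG,CT,BBDNR}, by means of lower bounds such as \eqref{eq:FR}.

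Less is known about the true distances. For the GK curve, Bartoli and Bonini \cite{BB} computed $d(C_M^\perp)$ for $M=s(q^3+1)$ with $s\le q^2-q+1$, and gave lower bounds for larger $s$. Further dual codes of small degree are treated in \cite{BaBo}. For $n\ge5$, Bartoli, Montanucci and Zini \cite{BMZ} evaluated the right-hand side of \eqref{eq:FR} when $q=2$. For general $q$, results on telescopic and symmetric semigroups \cite{KP,CF} evaluate it in part of the range.

In this article we find the true minimum distance for all $q$, $n$ and $M$. We take $P=P_\infty$, the point at infinity of $\cX_n$, and put $m=(q^n+1)/(q+1)$. The genus, the length and the semigroup are then
$$g=\frac{(q-1)(q^{n+1}+q^n-q^2)}{2},\qquad N=q^{2n+2}-q^{n+3}+q^{n+2},\qquad H=\langle q^3,qm,q^n+1\rangle.$$

\begin{theorem}\label{main}
Let $q$ be a prime power, $n\ge3$ odd and $M\ge0$. Put $t=\lfloor (M-N+q^3)/m\rfloor$. The minimum distance of the code $C_M$ on $\cX_n$ is as follows.
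\begin{itemize}
\item If $M<N$, then $d(C_M)=\min\{h\in H\mid h\ge N-M,\ N-h\in H\}$.
\item If $M\ge N$ and $n\ge5$, then $d(C_M)=\dH(t)$.
\item If $M\ge N$ and $n=3$, then $d(C_M)=\min\{\dH(t),\Delta(M)\}$, where $\Delta(M)$ is the least value of $(k+1)(j+1)$ over all integers $k,j$ with
\begin{equation}\label{eq:adm}
0\le k<q,\qquad 0\le j<m,\qquad k(q^3+1)+jq^3\ge N+2g-1-M.
\end{equation}
\end{itemize}
\end{theorem}

The code $C_M^\perp$ is equivalent to $C_{N+2g-2-M}$, so the theorem also gives the minimum distance of the dual codes. Its proof has the following consequence.

\begin{corollary}\label{cor}
On $\cX_n$, equality holds in the Feng--Rao bound \eqref{eq:FR} for all $0\le M\le N-2$.
\end{corollary}

Section 2 collects the facts that we need about $\cX_n$ and its semigroup. In Section 3 we treat the codes with $M<N$, and in Section 4 those with $M\ge N$. We close with two examples.

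\section{The Garcia--G\"uneri--Stichtenoth curves}

The curve $\cX_n$ is the nonsingular projective model of the affine curve
$$X^q+X=Y^{q+1},\qquad Y^{q^2}-Y=Z^m.$$
Throughout, \textit{rational} means $\F_{q^{2n}}$-rational. By \cite{GK,GGS}, the curve has genus $g$, a unique point at infinity $P_\infty$, and $N=q^{2n}+2gq^n$ affine rational points. In particular $N\ge4g$. We write $D$ for the sum of these $N$ points.

The coordinate functions $x$, $y$ and $z$ have pole orders $q^n+1$, $qm$ and $q^3$ at $P_\infty$. The map $(x,y):\cX_n\to\cH$ has degree $m$ and is totally ramified at $P_\infty$. It maps the points with $z=0$ bijectively onto the $q^3$ affine $\F_{q^2}$-rational points of $\cH$.

\begin{proposition}[{\cite{GK}, \cite[Corollary 3.5]{GOS}}]
The Weierstrass semigroup of $\cX_n$ at $P_\infty$ is $H=\langle q^3,qm,q^n+1\rangle$.
\end{proposition}

Each of the three generators is the pole order of many functions whose zeros are all rational.

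\begin{lemma}\label{lem:fibres}
Let $(a,b,c)$ be an affine rational point of $\cX_n$.
\begin{enumerate}
\item The zeros of $z-c$ are the $q^3$ points $(a+v^qb+u,\,b+v,\,c)$ with $u,v\in\F_{q^2}$ and $u^q+u=v^{q+1}$.
\item If $c\ne0$, the zeros of $y-b$ are the $qm$ points $(a+u,\,b,\,\xi c)$ with $u^q+u=0$ and $\xi^m=1$.
\item If $c\ne0$, the zeros of $x-a$ are the $q^n+1$ points $(a,\,\xi^mb,\,\xi c)$ with $\xi^{q^n+1}=1$.
\end{enumerate}
All these zeros are simple and rational.
\end{lemma}
\begin{proof}
The listed points are distinct and rational. Substitution shows that they lie on $\cX_n$; in the third item one uses that $\xi^m$ is a $(q+1)$-th root of unity, and so lies in $\F_{q^2}$. In each case the number of points equals the pole order of the function.
\end{proof}

Let $\mathcal Z$ be the set of values of $z$ on the affine rational points. By the first item of the lemma,
\begin{equation}\label{eq:Z}
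|\mathcal Z|=N/q^3=1+(q^{n-1}-1)(q^n+1),
\end{equation}
and the function $\varphi=\prod_{c\in\mathcal Z}(z-c)$ has divisor
\begin{equation}\label{eq:phi}
(\varphi)=D-NP_\infty.
\end{equation}

The defining equations show that $z$ is unramified at every affine point, so $(dz)=(2g-2)P_\infty$. Hence $H$ is symmetric: an integer $h$ lies in $H$ if and only if $2g-1-h$ does not. Moreover, $dz/\varphi$ has divisor $(N+2g-2)P_\infty-D$. The usual duality for algebraic geometry codes \cite[Section 2.2]{Sti} then shows that $C_M^\perp$ is obtained from $C_{N+2g-2-M}$ by multiplying the coordinates by nonzero constants.

For a numerical semigroup $S$ and an integer $\delta$, define
$$w_S(\delta)=|S\setminus(\delta+S)|.$$
Thus $w_S(-\delta)$ is the number of $h\in S$ with $h+\delta\notin S$. Comparing the numbers of elements of $S$ and of $\delta+S$ below a large bound gives
\begin{equation}\label{eq:w}
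w_S(\delta)=\delta+w_S(-\delta)\ge\delta.
\end{equation}
Our lower bounds rest on the following form of the bound of Andersen and Geil \cite{AG}. We include the short proof.

\begin{proposition}\label{prop:weight}
For every nonzero word of $C_M$ there is an integer $\delta\ge N-M$, with $N-\delta\in H$ and $-\delta\notin H$, such that the word has weight at least $w_H(\delta)$.
\end{proposition}
\begin{proof}
Let $R$ be the ring of functions with no pole outside $P_\infty$. By \eqref{eq:phi}, the elements of $R$ vanishing on $D$ form the ideal $\varphi R$. The pole orders of its nonzero elements form the set $N+H$.

Represent the word by $f\in R$ of least possible pole order $\rho$, and put $\delta=N-\rho$. Then $\rho\le M$ and $\rho\in H$. Also $\rho\notin N+H$, since otherwise subtracting an element of $\varphi R$ would lower $\rho$. So $\delta$ has the three stated properties.

For each $h\in H\setminus(\delta+H)$ choose $f_h\in R$ of pole order $h$. A nontrivial linear combination of the functions $ff_h$ has pole order $\rho+h\notin N+H$ for one such $h$, so it does not vanish on $D$. These $w_H(\delta)$ functions therefore give linearly independent vectors, all supported within the support of the given word.
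\end{proof}

We have $H=m\Gamma+q^3\mathbb Z_{\ge0}$, with $\gcd(m,q)=1$ and $q^3\in\Gamma$. This leads to the following normal forms, in which
$$\Gamma^*=\Gamma\setminus(q^3+\Gamma)=\{iq+k(q+1)\mid 0\le i<q^2,\ 0\le k<q\}.$$

\begin{observation}\label{obs}
\begin{enumerate}
\item Every integer is uniquely of the form $iq-k(q+1)$ with $0\le i\le q$ and $k\in\mathbb Z$. It lies in $\Gamma$ if and only if $k\le0$.
\item Every integer is uniquely of the form $m\gamma+jq^3$ with $\gamma\in\mathbb Z$ and $0\le j<m$. It lies in $H$ if and only if $\gamma\in\Gamma$.
\item Every integer is uniquely of the form $m\mu+jq^3$ with $\mu\in\Gamma^*$ and $j\in\mathbb Z$. It lies in $H$ if and only if $j\ge0$.
\end{enumerate}
\end{observation}

We can now compute $w_H$. Such cardinalities are studied for general telescopic semigroups in \cite{FGHL}. We write $k_+=\max\{k,0\}$.

\begin{lemma}\label{lem:w}
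Let $\gamma=iq-k(q+1)$ with $0\le i\le q$, and let $\delta=m\gamma+jq^3$ with $0\le j<m$. Then
\begin{align}
w_\Gamma(-\gamma)&=(q+1-i)\,k_++i\,(k-q)_+,\label{eq:wG}\\
w_H(-\delta)&=(m-j)\,w_\Gamma(-\gamma)+j\,w_\Gamma(-\gamma-q^3).\label{eq:wH}
\end{align}
\end{lemma}
\begin{proof}
Write $\mu\in\Gamma$ as $i'q+l(q+1)$ with $0\le i'\le q$ and $l\ge0$. If $i+i'\le q$, then $\mu+\gamma\notin\Gamma$ exactly when $l<k$. If $i+i'>q$, then $\mu+\gamma\notin\Gamma$ exactly when $l<k-q$. This gives \eqref{eq:wG}.

Write $h\in H$ as $m\mu+j'q^3$ with $\mu\in\Gamma$ and $0\le j'<m$. If $j+j'<m$, then $h+\delta\notin H$ exactly when $\mu+\gamma\notin\Gamma$. If $j+j'\ge m$, then $h+\delta\notin H$ exactly when $\mu+\gamma+q^3\notin\Gamma$. This gives \eqref{eq:wH}.
\end{proof}

\section{The minimum distance of $C_M$ for $M<N$}

For an integer $\delta$, let $\delta^+$ be the least element of $H$ that is at least $\delta$. The first item of Theorem \ref{main} is proved in two steps. We first construct a word of weight $h$ whenever $h>0$ and both $h$ and $N-h$ lie in $H$. We then show that $w_H(\delta)\ge\delta^+$ for all $\delta>0$.

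\subsection{Functions with simple rational zeros}

As in \cite{St88,YK}, we multiply linear functions with disjoint sets of zeros. The passage from $f$ to $\varphi/f$ is the one used for Castle codes in \cite{MST}.

\begin{proposition}\label{prop:split}
Suppose that $\rho\in H$ and $N-\rho\in H$. Then there is a function on $\cX_n$, defined over $\F_{q^{2n}}$, with pole divisor $\rho P_\infty$ and with $\rho$ distinct rational zeros.
\end{proposition}
\begin{proof}
If $f$ has this property for $\rho$, then by \eqref{eq:phi} the function $\varphi/f$ has it for $N-\rho$. So we may assume that $\rho\le N/2$. By Observation \ref{obs} we can write
$$\rho=iqm+k(q^n+1)+jq^3,\qquad 0\le i<q^2,\quad 0\le k<q,\quad 0\le j\le|\mathcal Z|/2.$$
Fix a nonzero $c_0\in\mathcal Z$ and let $U=\{\xi c_0\mid \xi^{q^n+1}=1\}$. By Lemma \ref{lem:fibres} we have $U\subset\mathcal Z$, and there are $q^3(q^n+1)$ rational points with $z\in U$. The same lemma partitions these points into the zero sets of $q^3$ functions $x-a$. It also partitions them into the zero sets of $q^2(q+1)$ functions $y-b$.

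Choose $k$ of these functions $x-a$. On their zeros, $y$ takes at most $k(q+1)<q^2$ values. We can therefore choose $i$ of the functions $y-b$ having no zero in common with them. Finally, \eqref{eq:Z} gives $|\mathcal Z|>3|U|$, so we can choose $j$ functions $z-c$ with $c\in\mathcal Z\setminus U$. The chosen functions have pairwise disjoint sets of zeros, and their product is the required function.
\end{proof}

\subsection{The inequality $w_H(\delta)\ge\delta^+$}

The argument depends on the fact that $H$ contains the consecutive integers $q^n$ and $q^n+1$, the first of which is a multiple of $q^3$.

\begin{proposition}\label{prop:next}
For every integer $\delta>0$ we have $w_H(\delta)\ge\delta^+$.
\end{proposition}
\begin{proof}
Put $e=\delta^+-\delta$. By \eqref{eq:w} we must show that $w_H(-\delta)\ge e$, and we may assume that $\delta\notin H$. Write $\delta=m\gamma+jq^3$ and $\gamma=iq-k(q+1)$ as in Lemma \ref{lem:w}. Then $k\ge1$. With $r=q^{n-3}$ we have $m(q+1)=rq^3+1$, and so
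\begin{equation}\label{eq:delta}
\delta=iqm+(j-kr)q^3-k.
\end{equation}
Put $k_0=q^2-q$. Then $\gamma+q^3=(i+1)q-(k-k_0)(q+1)$. Hence \eqref{eq:wG} gives
\begin{equation}\label{eq:est}
w_\Gamma(-\gamma)\ge k,\qquad\text{and}\qquad w_\Gamma(-\gamma-q^3)\ge k-k_0\ \text{ if } i<q.
\end{equation}

\noindent
{\bf Case 1. $j\ge kr$.}
By \eqref{eq:delta} we have $\delta+k\in H$. Therefore $e\le k\le w_H(-\delta)$.

\medskip\noindent
{\bf Case 2. $j<kr$ and $n=3$.}
Here $r=1$, $k_0=m-1$ and $q^3=qm+m-1$. Put $s=k-j\ge1$. Equation \eqref{eq:delta} becomes
$$\delta+j+sm=(i-s)qm.$$
Since $\delta>0$, it follows that $s<i\le q$ and that $e\le j+sm$. We also have the identity
$$(m-j)k=j+sm-ju,\qquad\text{where } u=k-m+1.$$
So it is enough to prove that $w_H(-\delta)\ge(m-j)k+ju$.

If $u\le0$ or $i<q$, this follows from \eqref{eq:wH} and \eqref{eq:est}. Suppose then that $u\ge1$ and $i=q$. Since $j\le m-1$, we have $u\le s<q$. By \eqref{eq:wG},
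$$w_\Gamma(-\gamma)-k=q(k-q)=(m-1)u+q(q-2)(q-u)\ge ju.$$
The claim again follows from \eqref{eq:wH}.

\medskip\noindent
{\bf Case 3. $j<kr$ and $n\ge5$.}
Here $r\ge q^2$ and $m>q^3$. As $q^3\in H$, we have $e<q^3$.

Suppose first that $k\le k_0$. From $m=k_0r+(rq+1)/(q+1)\ge k_0r+k_0+1$ and $j\le kr-1$ we obtain
$$w_H(-\delta)\ge k(m-j)\ge k\bigl((k_0-k)q^2+k_0+2\bigr).$$
The right-hand side is concave in $k$. At $k=1$ it equals $q^3+(q-2)(q^3-1)$. At $k=k_0$ it equals $k_0(k_0+2)$, which is $q^3$ for $q=2$ and exceeds $q^2(q-1)^2>q^3$ for $q\ge3$. Hence $w_H(-\delta)\ge q^3>e$.

Next suppose that $k>k_0$ and $i<q$. By \eqref{eq:est}, both values of $w_\Gamma$ in \eqref{eq:wH} are positive. Hence $w_H(-\delta)\ge m>e$.

Finally suppose that $k>k_0$ and $i=q$. Put $v=q^2-k<q$. Then
$$\gamma=v(q+1)-q^3\qquad\text{and}\qquad\delta=v(q^n+1)-(m-j)q^3,$$
so $v\ge1$. By \eqref{eq:w} and \eqref{eq:wH},
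$$w_H(-\delta)\ge(m-j)\bigl(q^3-v(q+1)\bigr).$$
The second factor exceeds $q^3/2$, so we are done if $m-j\ge2$. If $m-j=1$, we use the element
$$h_0=qm+\frac{r-1}{q+1}\,q^3=q^n+1-(q^2-q+1),$$
which lies in $H$ because $n-3$ is even. We have $vh_0-\delta=q^3-v(q^2-q+1)>0$. Therefore
$$e\le q^3-v(q^2-q+1)\le q^3-v(q+1)\le w_H(-\delta).$$
This completes the proof.
\end{proof}

\begin{theorem}\label{th:low}
If $0\le M<N$, then $d(C_M)=\min\{h\in H\mid h\ge N-M,\ N-h\in H\}$.
\end{theorem}
\begin{proof}
Call the minimum $h$. It exists because $N\in H$. Proposition \ref{prop:split} with $\rho=N-h\le M$ gives a word of weight $h$ in $C_M$.

Conversely, take a nonzero word and let $\delta\ge N-M>0$ be as in Proposition \ref{prop:weight}. By Proposition \ref{prop:next}, the weight of the word is at least $\delta^+$. If $\delta\in H$, then $N-\delta^+=N-\delta\in H$. If $\delta\notin H$, then $\delta^+\le2g$, so $N-\delta^+\ge2g$ and again $N-\delta^+\in H$. In both cases $\delta^+\ge h$.
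\end{proof}

\section{The minimum distance of $C_M$ for $M\ge N$}

In this section $M\ge N$ and $t=\lfloor(M-N+q^3)/m\rfloor$. We first construct words supported in a single fibre of $z$ or of $y$. We then show that no word has smaller weight. Formula \eqref{eq:dH} serves only as the definition of $\dH$; note that this function is non-increasing.

\subsection{Construction of codewords}

\begin{lemma}\label{lem:herm}
The code $C_M$ contains a word of weight $\dH(t)$.
\end{lemma}
\begin{proof}
We need a function $f$ on $\cH$, with no affine pole and with pole order at most $t$, that is nonzero at exactly $\dH(t)$ affine $\F_{q^2}$-rational points. Given such an $f$, the function $f\varphi/z$ on $\cX_n$ has pole order at most $mt+N-q^3\le M$. It gives a word of weight $\dH(t)$, supported in the fibre $z=0$.

The existence of $f$ is part of the results of \cite{St88,YK}, and we recall a construction. If $t\ge q^3$, multiply $y^{q^2-1}-1$ by $q-\dH(t)$ distinct factors $x-a$ with $a^q+a=0$.

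If $t<q^3$, put $\rho=q^3-\dH(t)\le t$. Both $\rho$ and $q^3-\rho$ lie in $\Gamma$, and we want a function of pole order $\rho$ with $\rho$ distinct $\F_{q^2}$-rational zeros. Since $f$ can be replaced by $(y^{q^2}-y)/f$, we may assume that $\rho\le q^3/2$. Write $\rho=iq+k(q+1)$ with $i\ge0$ and $0\le k<q$. Multiply $k$ distinct factors $x-a$ with $a^q+a=1$ and $i$ distinct factors $y-b$ with $b\in\F_{q^2}$. If $k>0$, we require $b^{q+1}\ne1$. This is possible because then $i<q^2/2-1\le q^2-q-1$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $n=3$. Then $\Delta(M)\le qm$, and $C_M$ contains a word of weight $\Delta(M)$.
\end{lemma}
\begin{proof}
We have $(q-1)(q^3+1)+(m-1)q^3=2g-1+qm$. So the pair $(q-1,m-1)$ satisfies \eqref{eq:adm}, which gives the first claim.

Let $(k,j)$ satisfy \eqref{eq:adm}, and fix an affine rational point $(a,b,c)$ with $c\ne0$. The function $\varphi/(y-b)$ has pole divisor $(N-qm)P_\infty$. Among the points of $D$, it is nonzero exactly on the $q\times m$ grid in the second item of Lemma \ref{lem:fibres}. Multiply it by $q-1-k$ distinct factors $x-a-u$ with $u^q+u=0$, and by $m-1-j$ distinct factors $z-\xi c$ with $\xi^m=1$. The product gives a word of weight $(k+1)(j+1)$. Its pole order is $N+2g-1-k(q^3+1)-jq^3\le M$.
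\end{proof}

\subsection{The lower bound}

By Proposition \ref{prop:weight}, it remains to bound $w_H(-\varepsilon)$ from below for all integers $\varepsilon\notin H$ with $\varepsilon\le M-N$. We begin with two properties of $\dH$.

\begin{lemma}\label{lem:star}
If $\mu\in\Gamma^*$, then $w_\Gamma(q^3-\mu)\ge\dH(\mu)$.
\end{lemma}
\begin{proof}
Suppose that $\mu<q^3$, and put $\gamma=q^3-\mu$. If $\gamma\in\Gamma$, then $w_\Gamma(\gamma)=\gamma=\dH(\mu)$. Otherwise $\gamma=iq-k(q+1)$ with $1\le k<i\le q$. By \eqref{eq:w} and \eqref{eq:wG},
$$w_\Gamma(\gamma)\ge\gamma+k=(i-k)q.$$
This is a multiple of $q$ between $\gamma$ and $q^3$, so it is at least $\dH(\mu)$.

If $\mu\ge q^3$, then $\mu-q^3=iq-k(q+1)$ with $1\le k<i\le q$, because $\mu-q^3\notin\Gamma$. Formula \eqref{eq:dH} gives $\dH(\mu)=q-i+k$. By \eqref{eq:wG}, we have $w_\Gamma(q^3-\mu)\ge(q+1-i)k\ge q-i+k$.
\end{proof}

\begin{lemma}\label{lem:slow}
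For all integers $\tau\ge0$ and $j\ge1$ we have $\dH(\tau)\le j\,\dH(\tau+j-1)$.
\end{lemma}
\begin{proof}
We may assume that $j\ge2$. Put $s=\tau+j-1$. If $\tau<q^3$, then rounding $q^3-\tau$ up to a multiple of $q$ shows that
\begin{equation}\label{eq:round}
\dH(\tau)\le q^3-\tau+q-1.
\end{equation}

Suppose that $s\ge q^3$. We have $\dH(q^3)=q$, and from there on $\dH$ drops by at most one at each step. Together with \eqref{eq:round}, this gives $\dH(\tau)\le\dH(s)+j-1\le j\,\dH(s)$.

If $s<q^3$, then $\dH(s)\ge\max\{q,\,q^3-s\}$. So \eqref{eq:round} gives
$$\dH(\tau)\le\dH(s)+(j-1)+(q-1)\le\dH(s)+(j-1)q\le j\,\dH(s),$$
as required.
\end{proof}

\begin{proposition}\label{prop:five}
Let $n\ge5$. If $\varepsilon\notin H$ and $\varepsilon\le M-N$, then $w_H(-\varepsilon)\ge\dH(t)$.
\end{proposition}
\begin{proof}
By Observation \ref{obs}, we have $\varepsilon=m\mu-jq^3$ with $\mu\in\Gamma^*$ and $j\ge1$. There are $w_\Gamma(q^3-\mu)$ elements $\mu'\in\Gamma$ with $\mu+\mu'\in\Gamma^*$, and all of them lie in $\Gamma^*$. For such $\mu'$ and $0\le l<j$, the elements $h=m\mu'+lq^3$ of $H$ are distinct and satisfy $h+\varepsilon\notin H$. Hence, by Lemma \ref{lem:star},
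$$w_H(-\varepsilon)\ge j\,w_\Gamma(q^3-\mu)\ge j\,\dH(\mu).$$
Since $n\ge5$, we have $q^3<m$. Therefore
$$m\mu\le M-N+jq^3\le(M-N+q^3)+(j-1)m,$$
that is, $\mu\le t+j-1$. Lemma \ref{lem:slow} now gives $j\,\dH(\mu)\ge j\,\dH(t+j-1)\ge\dH(t)$.
\end{proof}

For $n=3$ the inequality $q^3<m$ fails, and the words of Lemma \ref{lem:grid} have to be taken into account.

\begin{proposition}\label{prop:three}
Let $n=3$. If $\varepsilon\notin H$ and $\varepsilon\le M-N$, then $w_H(-\varepsilon)\ge\min\{\dH(t),\Delta(M)\}$.
\end{proposition}
\begin{proof}
Write $\varepsilon=m\gamma+(m-1-j)q^3$ with $0\le j<m$. Then $\gamma=iq-k(q+1)$ with $0\le i\le q$ and $k\ge1$. Put
$$V=w_\Gamma(-\gamma),\qquad \eta=q^2-q-1-\gamma=(q-i)q+(k-1)(q+1).$$
By \eqref{eq:wH} we have $w_H(-\varepsilon)\ge(j+1)V$. Since $2g-1=m(q^2-q-1)+(m-1)q^3$, we also have
\begin{equation}\label{eq:eta}
m\eta+jq^3=2g-1-\varepsilon\ge N+2g-1-M.
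\end{equation}
We will use that $V\ge-\gamma$, by \eqref{eq:w}, and that $\Delta(M)\le qm$.

\medskip\noindent
{\bf Case 1. $j=0$.}
Put $\mu=\gamma+q^3$. Then $\varepsilon=m\mu-q^3$, so $\mu\le t$. If $\mu\in\Gamma$, then $\mu\in\Gamma^*$, and Lemma \ref{lem:star} gives $V\ge\dH(\mu)\ge\dH(t)$. If $\mu\notin\Gamma$, then $\mu<q^2-q$. Hence $V\ge q^3-\mu>qm\ge\Delta(M)$.

\medskip\noindent
{\bf Case 2. $j\ge1$ and $\eta<q^2$.}
Put $K=(q-i)+(k-1)$. Then $Kq\le\eta\le K(q+1)$, so $K<q$. By \eqref{eq:eta}, the pair $(K,j)$ satisfies \eqref{eq:adm}. By \eqref{eq:wG}, we have $V\ge(q+1-i)k\ge K+1$. Hence $(j+1)V\ge\Delta(M)$.

\medskip\noindent
{\bf Case 3. $j\ge1$ and $\eta\ge q^2$.}
Now put $K=\lceil m\eta/q^3\rceil$. Since $m<q^2$,
$$V\ge-\gamma=q+1+(\eta-q^2)\ge\lceil\eta/q\rceil+1\ge K+1.$$
If $K\ge m$, then $\eta>q^3-q^3/m>q^3-q-1$. This gives $V\ge q^3-q^2+1$, and so $(j+1)V\ge2V>qm\ge\Delta(M)$.

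If $K<m$, put $j'=\min\{m-1,\,j+K\}$ and $k'=j+K-j'$. The pairs $(k',j')$ and $(K,j)$ have the same sum, and $j'\ge\max\{K,j\}$. Therefore
$$(k'+1)(j'+1)\le(K+1)(j+1)\le(j+1)V.$$
If $k'\ge q$, then $j'=m-1$ and the left-hand side exceeds $qm\ge\Delta(M)$. If $k'<q$, then $(k',j')$ satisfies \eqref{eq:adm}, by \eqref{eq:eta} and because
$$k'(q^3+1)+j'q^3\ge(K+j)q^3\ge m\eta+jq^3.$$
In both cases $(j+1)V\ge\Delta(M)$.
\end{proof}

\begin{theorem}\label{th:high}
Let $M\ge N$. Then $d(C_M)=\dH(t)$ if $n\ge5$, and $d(C_M)=\min\{\dH(t),\Delta(M)\}$ if $n=3$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:herm} and \ref{lem:grid} give words of the stated weight. For the lower bound, apply Proposition \ref{prop:weight}, and then Proposition \ref{prop:five} or \ref{prop:three} with $\varepsilon=-\delta$.
\end{proof}

Theorems \ref{th:low} and \ref{th:high} together prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
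Let $0\le M\le N-2$ and put $M'=N+2g-2-M\ge2g$, so that $d(C_M^\perp)=d(C_{M'})$. In view of \eqref{eq:FR}, it suffices to show that $\nu(\lambda)\ge d(C_{M'})$ for every $\lambda\in H$ with $\lambda>M$.

Put $\delta=\lambda-2g+1\ge N-M'$. By the symmetry of $H$, we have $-\delta\notin H$ and $\nu(\lambda)=w_H(\delta)$. If $M'\ge N$, the claim follows from Propositions \ref{prop:five} and \ref{prop:three}. If $M'<N$, then Proposition \ref{prop:next} gives $\nu(\lambda)\ge(N-M')^+$. Moreover $(N-M')^+\le N-2g$, since $N-2g\in H$. So $(N-M')^+=d(C_{M'})$ by Theorem \ref{th:low}.
\end{proof}

\begin{example}
Let $n=3$ and $m-1\le s\le q^2-2$. The dual of $C_{s(q^3+1)}$ is equivalent to $C_M$ with $M=N+(q^2-2-s)(q^3+1)$. The last condition in \eqref{eq:adm} becomes $k+j>s$, so $\Delta(M)=(s-m+3)m$. Further,
$$\dH(t)\ge q^3-t=(q+1)(s-q+2)\ge(s-m+3)m.$$
The last inequality holds because in both products the factors have sum $s+3$ and are at most $m$. Hence
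$$d\bigl(C_{s(q^3+1)}^\perp\bigr)=(s-m+3)\,m.$$
For $s=m-1$ and $s=m$ these are the values found in \cite{BB}. For $s>m$, that paper gives the lower bound $3s+1$.
\end{example}

\begin{example}
Let $q=2$ and $n=3$. Then $N=224$, $g=10$ and $H=\langle6,8,9\rangle$, and the first dual distances are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$M$ & $0$--$8$ & $9$--$15$ & $16$ & $17$ & $18$--$24$ & $25$--$26$ & $27$ & $28$--$30$\\
\hline
$d(C_M^\perp)$ & $2$ & $3$ & $4$ & $5$ & $6$ & $8$ & $9$ & $12$
\end{tabular}
\end{center}
For $C_{16}^\perp$, the two terms $\dH$ and $\Delta$ in Theorem \ref{main} are $5$ and $4$. For $C_{17}^\perp$ they are $5$ and $6$. So neither term can be dropped from the statement.
\end{example}

The automorphism group of the GK curve is transitive on its $\F_{q^2}$-rational points \cite{GK}. For $n=3$, Theorem \ref{main} therefore holds with $P_\infty$ replaced by any of these points. We do not determine the minimum distance of the one-point codes supported at the other rational points of $\cX_n$.

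\begin{thebibliography}{99}

\bibitem{AG} H.~E. Andersen and O. Geil, Evaluation codes from order domain theory, \emph{Finite Fields Appl.} 14 (2008), 92--123.

\bibitem{BaBo} E. Ballico and M. Bonini, On the weights of dual codes arising from the GK curve, arXiv:1909.08126.

\bibitem{BBDNR} E. Barelli, P. Beelen, M. Datta, V. Neiger and J. Rosenkilde, Two-point codes for the generalized GK curve, arXiv:1706.00800.

\bibitem{BB} D. Bartoli and M. Bonini, Minimum weight codewords in dual algebraic-geometric codes from the Giulietti--Korchm\'aros curve, arXiv:1802.03359.

\bibitem{BMZ} D. Bartoli, M. Montanucci and G. Zini, AG codes and AG quantum codes from the GGS curve, arXiv:1703.03178.

\bibitem{CF} A. Campillo and J.~I. Farr\'an, Computing Weierstrass semigroups and the Feng--Rao distance from singular plane models, \emph{Finite Fields Appl.} 6 (2000), 71--92.

\bibitem{CT} A.~S. Castellanos and G. Tizziotti, Two-point AG codes on the GK maximal curves, arXiv:1507.06620.

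\bibitem{FG} S. Fanali and M. Giulietti, One-point AG codes on the GK maximal curves, \emph{IEEE Trans. Inform. Theory} 56 (2010), 202--210.

\bibitem{FGHL} J.~I. Farr\'an, P.~A. Garc\'ia-S\'anchez, B.~A. Heredia and M.~J. Leamer, The second Feng--Rao number for codes coming from telescopic semigroups, arXiv:1603.09301.

\bibitem{FR} G.-L. Feng and T.~R.~N. Rao, Decoding algebraic-geometric codes up to the designed minimum distance, \emph{IEEE Trans. Inform. Theory} 39 (1993), 37--45.

\bibitem{GGS} A. Garcia, C. G\"uneri and H. Stichtenoth, A generalization of the Giulietti--Korchm\'aros maximal curve, \emph{Adv. Geom.} 10 (2010), 427--434.

\bibitem{Ge} O. Geil, On codes from norm--trace curves, \emph{Finite Fields Appl.} 9 (2003), 351--371.

\bibitem{GK} M. Giulietti and G. Korchm\'aros, A new family of maximal curves over a finite field, \emph{Math. Ann.} 343 (2009), 229--245.

\bibitem{GOS} C. G\"uneri, M. \"Ozdemir and H. Stichtenoth, The automorphism group of the generalized Giulietti--Korchm\'aros function field, \emph{Adv. Geom.} 13 (2013), 369--380.

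\bibitem{HLP} T. H{\o}holdt, J.~H. van Lint and R. Pellikaan, Algebraic geometry codes, in: \emph{Handbook of Coding Theory}, Vol.~I, Elsevier, 1998, 871--961.

\bibitem{KP} C. Kirfel and R. Pellikaan, The minimum distance of codes in an array coming from telescopic semigroups, \emph{IEEE Trans. Inform. Theory} 41 (1995), 1720--1732.

\bibitem{MST} C. Munuera, A. Sep\'ulveda and F. Torres, Castle curves and codes, \emph{Adv. Math. Commun.} 3 (2009), 399--408.

\bibitem{St88} H. Stichtenoth, A note on Hermitian codes over GF$(q^2)$, \emph{IEEE Trans. Inform. Theory} 34 (1988), 1345--1348.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem{YK} K. Yang and P.~V. Kumar, On the true minimum distance of Hermitian codes, in: \emph{Coding Theory and Algebraic Geometry}, Lecture Notes in Math. 1518, Springer, 1992, 99--107.

\end{thebibliography}

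\end{document}
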